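\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bs}{\boldsymbol}
\newcommand{\A}{\bs A}\newcommand{\B}{\bs B}\newcommand{\D}{\bs D}
\newcommand{\I}{\bs I}\newcommand{\M}{\bs M}\newcommand{\N}{\bs N}
\newcommand{\Q}{\bs Q}\newcommand{\HH}{\bs H}\newcommand{\PP}{\bs P}
\newcommand{\ba}{\bs a}\newcommand{\bb}{\bs b}\newcommand{\bc}{\bs c}
\newcommand{\rr}{\bs r}\newcommand{\bu}{\bs u}\newcommand{\bv}{\bs v}
\newcommand{\w}{\bs w}\newcommand{\x}{\bs x}\newcommand{\y}{\bs y}
\newcommand{\z}{\bs z}\newcommand{\0}{\bs 0}
\newcommand{\R}{\mathbb R}\newcommand{\cR}{\mathcal R}
\newcommand{\ERC}{\mathrm{ERC}}
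\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Bounds on the Number of Measurements for Exact Recovery\\ of Block Sparse Signals by Block Orthogonal Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many rows a sensing matrix must have if block orthogonal matching pursuit (BOMP) is to recover every block $K$-sparse signal in $K$ iterations. The known coherence and restricted isometry conditions cost a number of rows that is quadratic in $K$, but neither condition is necessary. We prove that no choice of matrix avoids this cost. First, with $L\ge K^2$ orthonormal blocks of length $d$, at least $cK^2(d+\log L/\log K)$ rows are needed. This is the exact order if $L$ is polynomial in $K$ or if $d\ge\log L$, and it is always within a factor $O(\log K)$ of the optimum. Second, we find the sharp constant: for fixed $d$ and $K^2\ll L\le K^{5/2}/\log K$, the least number of rows is $(1+o(1))dK^2$. Third, we prove a converse of Tropp's coherence theorem. If orthogonal matching pursuit recovers all $K$-sparse signals in $K$ iterations with some $m\times n$ matrix, normalized or not, then $\R^m$ contains $n/\log_2K$ unit vectors with coherence at most $8/K$. The lower bounds also apply to orthogonal least squares and to the irrepresentable condition of the Lasso, when these are required for all supports.
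\end{abstract}

\section{Introduction}

A basic task in compressed sensing is to reconstruct $\x\in\R^n$ from
\begin{equation}
\y=\A\x,\qquad \A\in\R^{m\times n},
\end{equation}
with $m$ as small as possible. Let $n=Ld$, and split $\x$ and the columns of $\A$ into consecutive blocks $\x[i]\in\R^d$ and $\A[i]\in\R^{m\times d}$, $1\le i\le L$. The signal is \emph{block $K$-sparse} if it has at most $K$ nonzero blocks. We write $\A[S]$ for the submatrix formed by the blocks in $S$. Block orthogonal matching pursuit (BOMP) \cite{EKB} is recalled in Algorithm~\ref{a:BOMP}. For $d=1$ it is orthogonal matching pursuit (OMP).

\begin{algorithm}[h]
\caption{BOMP}\label{a:BOMP}
Start from $S=\emptyset$, $\hat\x=\0$, $\rr=\y$. Repeat until $\rr=\0$ or the allowed iterations are used up:
\begin{algorithmic}[1]
\STATE add to $S$ an index $i$ that maximizes $\|\A[i]^\top\rr\|_2$;
\STATE let $\hat\x$ minimize $\|\y-\A\hat\x\|_2$ among the vectors whose nonzero blocks lie in $S$;
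\STATE set $\rr=\y-\A\hat\x$.
\end{algorithmic}
Return $\hat\x$.
\end{algorithm}

\begin{definition}
The matrix $\A$ is \emph{$K$-exact} if BOMP, with some tie-breaking rule that depends only on $\A$ and $\y$, returns every block $K$-sparse signal within $K$ iterations. It is \emph{normalized} if $\A[i]^\top\A[i]=\I_d$ for all $i$. We denote by $m^*(K,L,d)$ the least number of rows of a normalized $K$-exact matrix with $L$ blocks of length $d$.
\end{definition}

Two kinds of sufficient conditions for $K$-exactness have been studied at length. Tropp \cite{Tropp} showed that unit columns with mutual coherence less than $1/(2K-1)$ suffice, and Eldar, Kuppinger and B\"olcskei \cite{EKB} proved the block version. Conditions on the restricted isometry constant $\delta_{K+1}$ begin with Davenport and Wakin \cite{DW}. They culminate in the condition $\delta_{K+1}<1/\sqrt{K+1}$, proved by Mo \cite{Mo} for OMP and by Wen, Zhou, Liu, Lai and Tang \cite{WZLLT} for BOMP, in which the right-hand side cannot be increased. When $n\gg K^2$, both kinds of conditions force $m$ to be at least of order $K^2$; see \cite{Welch} and \cite[Theorem 6.8]{FR}.

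Far fewer rows are enough for neighboring tasks. With Gaussian matrices, about $2K\log n$ rows let OMP recover one fixed signal in $K$ iterations \cite{TG,FlR}. With $O(K\log(n/K))$ rows it recovers all $K$-sparse signals in a constant multiple of $K$ iterations \cite{Zhang,WS,CDD}. One would therefore like to know whether the quadratic cost belongs to the algorithm or only to its analysis: \emph{is there a $K$-exact matrix with $o(K^2)$ rows?}

The sharpness results in \cite{Mo,WZLLT} do not decide this, since they exhibit one bad matrix for each value of $\delta_{K+1}$ beyond the threshold. Nor does $K$-exactness imply small coherence or a restricted isometry property. For instance, unit columns whose pairwise inner products all equal $0.99$ form a $K$-exact matrix for every $K$. The closest lower bounds that we know concern random matrices. Donoho \cite{Donoho} observed that greedy recovery is not uniform for them, and Rauhut \cite{Rauhut} proved that with at most $cK^{3/2}$ random Fourier samples the first step of OMP is likely to fail on some signal; see also \cite{KR}. A quadratic requirement has been expected \cite{Rauhut,WS}, but to our knowledge it has not been proved for arbitrary matrices. Quadratic barriers are known for other problems, namely for $\ell_\infty$ error guarantees \cite{NNW,CLTZ} and for certain verifiable certificates of $\ell_1$ recovery \cite{JN}.

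We answer the question in the negative and determine the optimum.
\begin{itemize}
\item For $L\ge K^2$ we have $m^*\ge cK^2(d+\log L/\log K)$, and for $K<L\le K^2$ we have $m^*\ge cn$ (Theorem~\ref{t:order}). The bound has the exact order if $L$ is polynomial in $K$ or if $d\ge\log L$.
\item For fixed $d$ and $K^2\ll L\le K^{5/2}/\log K$ we have $m^*=(1+o(1))dK^2$ (Theorems~\ref{t:lower} and \ref{t:upper}). For $d=1$, this is a quarter of what the coherence condition requires.
\item For $d=1$ and arbitrary column norms, every $K$-exact matrix yields a matrix with the same number of rows, at least $n/\log_2K$ columns, and coherence at most $8/K$ (Theorem~\ref{t:converse}). As a consequence, a few extra iterations do not remove the quadratic cost for generic matrices (Theorem~\ref{t:extra}).
\end{itemize}

Section~\ref{s:pre} fixes the notation and recalls two rank bounds. The results are stated in Section~\ref{s:main} and proved in Section~\ref{s:proofs}. Section~\ref{s:con} lists what remains open.

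\section{Preliminaries}\label{s:pre}

\emph{Notations.} The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix, and $\|\cdot\|_F$ is the Frobenius norm. The column space of $\A[S]$ is $\cR[S]$. The orthogonal projector onto it is $\PP[S]$, and $\PP^\perp[S]=\I-\PP[S]$. We abbreviate $T\cup\{i\}$ to $T+i$ and $T\setminus\{i\}$ to $T-i$. The number $\mu_{ij}$ is the largest inner product of a unit vector of $\cR[i]$ with a unit vector of $\cR[j]$. For normalized matrices, $\mu_{ij}=\|\A[i]^\top\A[j]\|$. If $d=1$, the columns are written $\ba_i$. The letters $c,C$ stand for positive absolute constants. We always assume $L>K$.

\subsection{The Exact Recovery Condition and Dual Vectors}

\begin{definition}
The matrix $\A$ satisfies $\ERC_K$ if any $K+1$ of its blocks form a matrix of full column rank and the following holds. Whenever $|T|\le K$, $j\notin T$, and $\sum_{i\in T+j}\A[i]\z_i$ is orthogonal to $\cR[T]$, we have
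\begin{equation}\label{e:erc}
\sum_{i\in T}\|\z_i\|\le\|\z_j\|.
\end{equation}
\end{definition}

For $d=1$, \eqref{e:erc} says that $\|\A[T]^\dagger\ba_j\|_1\le1$. This is the exact recovery condition of \cite{Tropp}, with a non-strict inequality, imposed on all supports. It is preserved when blocks are deleted.

Assume $\ERC_K$. For $|T|\le K$, $j\notin T$ and $\bu\in\R^d$, let $\bb_j(T,\bu)$ be the unique vector $\bb\in\cR[T+j]$ with
\[
\A[j]^\top\bb=\bu,\qquad \A[T]^\top\bb=\0 .
\]
We call it a \emph{dual vector}. It is linear in $\bu$. By uniqueness,
\begin{equation}\label{e:proj}
\bb_j(T',\bu)=\PP[T'+j]\,\bb_j(T,\bu)\qquad\text{for } T'\subseteq T .
\end{equation}

\subsection{Some Useful Lemmas}

The first lemma is the usual trace argument behind the Welch bound \cite{Welch}.

\begin{lemma}\label{l:trace}
Let $\M$ be an $N\times N$ array of $s\times s$ blocks with $\tr\M_{jj}\ge\gamma s>0$ and $\|\M_{jj}\|_F^2\le s$ for all $j$. If the mean of $\|\M_{ij}\|_F^2$ over $i\ne j$ is at most $\epsilon^2s$, then
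\[
\rank\M\ge\frac{\gamma^2s}{1/N+\epsilon^2}.
\]
\end{lemma}
\begin{proof}
The trace is at most the sum of the singular values, so $(\tr\M)^2\le\rank(\M)\|\M\|_F^2$.
\end{proof}

\begin{lemma}[Alon \cite{Alon}]\label{l:alon}
Let $\M$ be a real $N\times N$ matrix with unit diagonal whose other entries have modulus at most $\epsilon$, where $N^{-1/2}\le\epsilon<1/4$. Then $\rank\M\ge c\log N/(\epsilon^2\log(1/\epsilon))$.
\end{lemma}

\section{Main Results}\label{s:main}

\subsection{A General Necessary Condition}

Our lower bounds use only the first step of the algorithm.

\begin{lemma}\label{l:erc}
Suppose that $\A$ is injective on block $K$-sparse vectors. Suppose also that, for each $\x$ with exactly $K$ nonzero blocks, $\max_i\|\A[i]^\top\A\x\|$ is attained at a nonzero block of $\x$. Then $\A$ satisfies $\ERC_K$. In particular, every $K$-exact matrix satisfies $\ERC_K$.
\end{lemma}
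\begin{proof}
See Section~\ref{ss:erc}.
\end{proof}

The next lemma is the main tool. It bounds the total change of a dual vector when its constraints are dropped one at a time. It needs no slack in \eqref{e:erc} and no bound on the coherence. The idea comes from Foster's theorem \cite{Foster}, which controls the sum of conductance times effective resistance over the edges of a network. Here the inverse Gram matrix takes the place of the Laplacian.

\begin{lemma}\label{l:main}
Let $\A$ satisfy $\ERC_K$, and let $|T|\le K$, $j\notin T$ and $\bu\ne\0$. Put $\bb=\bb_j(T,\bu)$ and $\Delta_i=\|\bb-\bb_j(T-i,\bu)\|$.
\begin{enumerate}
\item[(a)] If $\A$ is normalized, then
\begin{equation}\label{e:main}
\sum_{i\in T}\Delta_i\le\sqrt2\,\|\bb\|,\qquad \sum_{i\in T}(1-\mu_{ij})\Delta_i\le\|\bu\| .
\end{equation}
\item[(b)] If $d=1$, $\bu=1$ and $\|\ba_i\|\le\|\ba_j\|$ for all $i\in T$, then
\begin{equation}\label{e:main1}
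\sum_{i\in T}\frac{\sigma_{ij}\Delta_i}{1+\mu_{ij}}\le1,\qquad\text{where }\ \sigma_{ij}=\dist(\ba_i,\R\ba_j)=\|\ba_i\|\sqrt{1-\mu_{ij}^2}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
See Section~\ref{ss:main}.
\end{proof}

Condition $\ERC_K$ involves $K+1$ blocks at a time. We convert it into a statement about all blocks at once.

\begin{theorem}\label{t:dual}
Let $\A$ satisfy $\ERC_K$, and fix $j$.
\begin{enumerate}
\item[(a)] If $\A$ is normalized and $\|\bu\|=1$, there is a set $T\not\ni j$ with $|T|<K$ such that
\[
\|\A[i]^\top\bb_j(T,\bu)\|\le\frac1{(1-\mu_{ij})K}\qquad\text{for all } i\ne j .
\]
\item[(b)] Let $d=1$, and let $I\not\ni j$ be a set of indices with $\|\ba_i\|\le\|\ba_j\|$ for $i\in I$. There is $T\subseteq I$ with $|T|<K$ such that
\[
|\ip{\ba_i}{\bb_j(T,1)}|\le\frac{1+\mu_{ij}}K\le\frac2K\qquad\text{for all } i\in I .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
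See Section~\ref{ss:dual}.
\end{proof}

For unit columns, part (b) gives an $n\times n$ matrix of rank at most $m$ with unit diagonal and all other entries of modulus at most $2/K$. By Lemma~\ref{l:trace}, this already implies $m\ge\min\{n,K^2\}/5$.

\subsection{The Order of the Number of Measurements}

\begin{theorem}\label{t:order}
There are absolute constants $c,C,K_0$ such that the following holds for all $K\ge K_0$ and $d\ge1$. If $K<L\le K^2$, then $cLd\le m^*(K,L,d)\le Ld$. If $L\ge K^2$, then
\begin{equation}
cK^2\Big(d+\frac{\log L}{\log K}\Big)\le m^*(K,L,d)\le CK^2\min\Big\{d+\log L,\ d\Big(\frac{\log L}{\log K}\Big)^2\Big\}.
\end{equation}
The lower bounds hold for every normalized matrix that satisfies $\ERC_K$.
\end{theorem}
\begin{proof}
See Section~\ref{ss:order}.
\end{proof}

The upper bounds come from known incoherent matrices. Thus no recovery condition, however refined, can save more than a factor $O(\log K)$ in the number of rows.

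\begin{remark}
Complex OMP with unit columns is BOMP with $d=2$ and orthonormal blocks. Hence the bound $cK^2\log n/\log K$, for $n\ge K^2$, holds for complex matrices too. In particular it holds for every choice of rows of the Fourier matrix, whereas the bound of order $K^{3/2}$ in \cite{Rauhut} concerns a random choice.
\end{remark}

\begin{remark}
For unit columns, orthogonal least squares and simple thresholding also select a maximizer of $|\ip{\ba_i}{\y}|$. By Lemma~\ref{l:erc}, our lower bounds apply when either method recovers all $K$-sparse signals using $K$ indices. Moreover, for $d=1$, \eqref{e:erc} is the non-strict irrepresentable condition for the Lasso \cite{ZY}, imposed on all supports of size at most $K$ and all signs. So the bounds apply to every such design in which any $K+1$ columns are independent.
\end{remark}

\subsection{The Sharp Constant}

\begin{theorem}\label{t:lower}
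Let $\A$ be normalized and satisfy $\ERC_K$.
\begin{enumerate}
\item[(a)] If $d=1$, then $\displaystyle m\ge\Big(1-\frac8{\sqrt K}\Big)\frac{nK^2}{n+K^2}$.
\item[(b)] If $d$ is fixed, $K\to\infty$ and $L/K^2\to\infty$, then $m\ge(1-o(1))dK^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{ss:lower}.
\end{proof}

\begin{theorem}\label{t:upper}
For every $\epsilon>0$ and all sufficiently large $K$, we have $m^*(K,L,d)\le(1+\epsilon)dK^2$ for all $d\ge1$ and $L\le K^{5/2}/\log K$.
\end{theorem}
\begin{proof}
See Section~\ref{ss:upper}.
\end{proof}

\begin{corollary}
If $d$ is fixed, $K\to\infty$, $L/K^2\to\infty$ and $L\le K^{5/2}/\log K$, then
\[
m^*(K,L,d)=(1+o(1))\,dK^2 .
\]
\end{corollary}

In this range, for $d=1$, the Welch bound shows that coherence below $1/(2K-1)$ requires $(4-o(1))K^2$ rows.

\subsection{Arbitrary Column Norms and Extra Iterations}

In this subsection $d=1$, and $\A$ need not be normalized. Let $N(m,\mu)$ be the largest number of unit vectors in $\R^m$ whose pairwise inner products have modulus at most $\mu$.

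\begin{theorem}\label{t:converse}
If $K\ge9$ and $\A\in\R^{m\times n}$ satisfies $\ERC_K$, then
\[
n\le N(m,8/K)\,\log_2K .
\]
\end{theorem}
\begin{proof}
See Section~\ref{ss:converse}.
\end{proof}

Conversely, Tropp's theorem provides $K$-exact matrices with $N(m,1/(2K))$ columns. So the design of $K$-exact matrices is equivalent to the packing of lines, up to a constant factor in the coherence and a factor $\log_2K$ in the number of columns. For $d=1$, the logarithmic gap in Theorem~\ref{t:order} is the gap between Alon's bound and the standard constructions for that packing problem. By Lemma~\ref{l:alon}, the bound $m\ge cK^2\log n/\log K$ holds for arbitrary column norms when $K\ge K_0$ and $n\ge K^2\log_2K$.

Call $\A$ \emph{generic} if any $m$ of its columns are independent and $\ip{\ba_i\pm\ba_j}{\PP^\perp[S]\ba_l}\ne0$ whenever $|S|\le m-2$, $i,j,l\notin S$ and $i\ne j$. Almost every matrix is generic.

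\begin{theorem}\label{t:extra}
Let $\A$ be generic, with $m\ge1000$, $n\ge3m\log_2m$ and $K\le m/2$. Then there is a $K$-sparse signal that OMP does not recover in fewer than $K+\lfloor K/(13\sqrt m)\rfloor$ iterations.
\end{theorem}
\begin{proof}
See Section~\ref{ss:extra}.
\end{proof}

Under these assumptions, uniform recovery in $K+e$ iterations requires $m>K^2/(13(e+1))^2$.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma~\ref{l:erc}}\label{ss:erc}

A $K$-exact matrix satisfies both hypotheses. Indeed, the output is a function of $\y$, and a signal with $K$ nonzero blocks leaves no room for a wrong first index.

By injectivity, any $K+1\le2K$ blocks have full column rank. Fix $S$ with $|S|=K+1$, and let $\HH=(\A[S]^\top\A[S])^{-1}$, with $d\times d$ blocks $\HH_{li}$. For $\bc=(\bc_i)_{i\in S}$, the vector $\w=\A[S]\HH\bc$ satisfies $\A[i]^\top\w=\bc_i$. The $l$th block of $\HH\bc$ vanishes exactly when
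\[
\bc_l=\Phi_l(\bc):=-\HH_{ll}^{-1}\sum_{i\in S-l}\HH_{li}\bc_i .
\]
The second hypothesis, extended by continuity to all signals supported in $S-l$, therefore gives $\|\Phi_l(\bc)\|\le\max_{i\in S-l}\|\bc_i\|$ for every $\bc$.

Let $T,j,\z_i$ be as in \eqref{e:erc}, and take $S\supseteq T+j$. For $i\in T$, fix a unit vector $\bc_i$ with $\ip{\bc_i}{\z_i}=\|\z_i\|$. The map $(\bc_l)_{l\in S\setminus T}\mapsto(\Phi_l(\bc))_{l\in S\setminus T}$ sends the product of the unit balls into itself, so it has a fixed point by Brouwer's theorem. The corresponding $\w$ lies in $\cR[T]$. Hence
\[
0=\Big\langle\w,\sum_{i\in T+j}\A[i]\z_i\Big\rangle=\sum_{i\in T}\|\z_i\|+\ip{\bc_j}{\z_j}.
\]
Since $\|\bc_j\|\le1$, \eqref{e:erc} follows. \qed

\subsection{Proof of Lemma~\ref{l:main}}\label{ss:main}

Write $\bb=\sum_{i\in T+j}\bv_i$ with $\bv_i=\A[i]\z_i$. Since $\bb\perp\cR[T]$,
\begin{equation}\label{e:energy}
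0<\|\bb\|^2=\ip{\bb}{\bv_j}=\ip{\bu}{\z_j}.
\end{equation}
By \eqref{e:proj},
\begin{equation}\label{e:dist}
\Delta_i=\|\PP^\perp[T+j-i]\,\bv_i\|\le\dist(\bv_i,\R\bv_j).
\end{equation}

(a) Put $g(\bv,\bv')=\|\bv\|\|\bv'\|+\ip{\bv}{\bv'}\ge0$. By \eqref{e:energy},
\begin{equation}\label{e:identity}
\|\bb\|^2-\sum_{i\in T}g(\bv_i,\bv_j)=\|\bv_j\|\Big(\|\bv_j\|-\sum_{i\in T}\|\bv_i\|\Big).
\end{equation}
The right-hand side is nonnegative by \eqref{e:erc}, because $\|\bv_i\|=\|\z_i\|$. By \eqref{e:dist},
\[
\Delta_i^2\le\frac{\|\bv_i\|^2\|\bv_j\|^2-\ip{\bv_i}{\bv_j}^2}{\|\bv_j\|^2}\le2\,\frac{\|\bv_i\|}{\|\bv_j\|}\,g(\bv_i,\bv_j).
\]
The Cauchy--Schwarz inequality now yields
\[
\Big(\sum_{i\in T}\Delta_i\Big)^2\le2\Big(\sum_{i\in T}\frac{\|\bv_i\|}{\|\bv_j\|}\Big)\Big(\sum_{i\in T}g(\bv_i,\bv_j)\Big)\le2\|\bb\|^2 .
\]
For the second inequality, note that $g(\bv_i,\bv_j)\ge(1-\mu_{ij})\|\bv_i\|\|\bv_j\|\ge(1-\mu_{ij})\Delta_i\|\bv_j\|$. Sum over $i$, and use \eqref{e:identity} together with the bound $\|\bb\|^2\le\|\bu\|\|\bv_j\|$ from \eqref{e:energy}.

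(b) Here $z_j=\|\bb\|^2>0$. By \eqref{e:erc} and $\|\ba_i\|\le\|\ba_j\|$,
\[
1=\ip{\ba_j}{\bb}\ge\sum_{i\in T}|z_i|\big(\|\ba_j\|^2-|\ip{\ba_i}{\ba_j}|\big)\ge\sum_{i\in T}|z_i|\,\|\ba_i\|^2(1-\mu_{ij})=\sum_{i\in T}\frac{|z_i|\sigma_{ij}^2}{1+\mu_{ij}} .
\]
Finally, $\Delta_i\le|z_i|\sigma_{ij}$ by \eqref{e:dist}. \qed

\subsection{Proof of Theorem~\ref{t:dual}}\label{ss:dual}

In case (a), let $I$ consist of all $i\ne j$, and put $w_i=1-\mu_{ij}$. In case (b), put $\bu=1$ and $w_i=\sigma_{ij}/(1+\mu_{ij})$. These weights are positive, since any two blocks have full column rank. Among the sets $T\subseteq I$ with $|T|\le K$ that maximize
\[
\|\bb_j(T,\bu)\|^2-\sum_{i\in T}\frac1{K^2w_i^2},
\]
choose one of least cardinality. By \eqref{e:proj}, removing $i$ from $T$ lowers the first term by $\Delta_i^2$. Hence $w_i\Delta_i>1/K$ for all $i\in T$. Lemma~\ref{l:main} gives $\sum_{i\in T}w_i\Delta_i\le1$, so $|T|<K$.

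For $i\in T$ the asserted bounds are trivial. For $i\in I\setminus T$, the set $T+i$ competes in the maximization, so $\bv=\bb_j(T,\bu)-\bb_j(T+i,\bu)$ has norm at most $1/(Kw_i)$. Moreover $\A[i]^\top\bb_j(T,\bu)=\A[i]^\top\bv$. This proves (a). In case (b) we also have $\bv\perp\ba_j$, and therefore $|\ip{\ba_i}{\bv}|\le\sigma_{ij}\|\bv\|\le(1+\mu_{ij})/K$. \qed

\subsection{Proof of Theorem~\ref{t:order}}\label{ss:order}

Theorem~\ref{t:dual}(a) is weak when two blocks nearly share a direction. To cover this case, we test dual vectors against other dual vectors that involve only a bounded number of blocks.

Let $\A$ be normalized and satisfy $\ERC_K$ with $K\ge60$. Fix $s\le d$ and, for each $j$, a matrix $\bs E_j\in\R^{d\times s}$ with orthonormal columns. Define $\B_j(T)\in\R^{m\times s}$ by $\B_j(T)\z=\bb_j(T,\bs E_j\z)$, and put
\[
\N_j(T)=\big(\B_j(T)^\top\B_j(T)\big)^{-1/2},\quad \Q_j(T)=\B_j(T)\N_j(T),\quad f_j(T)=\log\det\B_j(T)^\top\B_j(T).
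\]
The columns of $\Q_j(T)$ are orthonormal, and $f_j$ is nondecreasing by \eqref{e:proj}. Let $F_j(k)$ be the maximum of $f_j$ over the sets of size $k$ that do not contain $j$. Let $U_j$ be a set attaining $F_j(15)$.

\begin{lemma}\label{l:pairs}
For $16\le k\le K$,
\begin{equation}\label{e:incr}
F_j(k)-F_j(k-1)\le8\pi s/k^2 .
\end{equation}
Moreover, let $T_j\supseteq U_j$ with $j\notin T_j$ and $|T_j|\le K-16$, and put $\M_{ij}=\Q_i(U_i)^\top\Q_j(T_j)$. Then $\|\M_{ij}\|\le1$, $\tr\M_{jj}\ge s/3$, and
\begin{equation}\label{e:offdiag}
\|\M_{ij}\|_F^2\le2\big(f_j(T_j\cup(U_i+i))-f_j(T_j)\big)\qquad\text{if } j\notin U_i+i .
\end{equation}
\end{lemma}

\begin{proof}
Let $|T|=k\le K$, and put $\D_i=\PP^\perp[T+j-i]\,\Q_j(T)$ for $i\in T$. By \eqref{e:proj} and \eqref{e:main},
\begin{equation}\label{e:D}
f_j(T)-f_j(T-i)=-\log\det(\I-\D_i^\top\D_i),\qquad \sum_{i\in T}\|\D_i\z\|\le\sqrt2\,\|\z\|\quad(\z\in\R^s).
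\end{equation}
We average the inequality in two ways. If $\z$ is standard Gaussian, concavity of the square root gives $\mathbb E\|\D_i\z\|\ge\sqrt{2/\pi}\,\|\D_i\|_F$, while $\mathbb E\|\z\|\le\sqrt s$. Next let $\z=\sum_{i\in T}\pm\z_i$ with independent uniform signs, where $\z_i$ is a unit vector with $\|\D_i\z_i\|=\|\D_i\|$. Then $\mathbb E\|\D_i\z\|\ge\|\D_i\|$ by Jensen's inequality, while $\mathbb E\|\z\|\le\sqrt k$. Thus
\begin{equation}\label{e:avg}
\sum_{i\in T}\|\D_i\|_F\le\sqrt{\pi s},\qquad \sum_{i\in T}\|\D_i\|\le\sqrt{2k}.
\end{equation}
Some $i$ therefore has $\|\D_i\|_F/\sqrt{\pi s}+\|\D_i\|/\sqrt{2k}\le2/k$. For this $i$ and $k\ge16$, we get $\|\D_i\|^2\le1/2$ and $\|\D_i\|_F^2\le4\pi s/k^2$. Since $-\log(1-t)\le2t$ on $[0,1/2]$, it follows that $f_j(T)-f_j(T-i)\le8\pi s/k^2$. Taking for $T$ a maximizer proves \eqref{e:incr}.

Summing \eqref{e:incr} gives $f_j(T_j)-f_j(U_j)\le8\pi s/15<2s$. By \eqref{e:proj}, $\M_{jj}=\N_j(U_j)^{-1}\N_j(T_j)$. This product of positive definite matrices has positive eigenvalues, and its determinant is at least $\exp(-s)$. The inequality of arithmetic and geometric means gives $\tr\M_{jj}\ge s/3$. The bound $\|\M_{ij}\|\le1$ is clear.

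Finally, let $T=T_j\cup(U_i+i)$ and $\bs Y=(\B_j(T)-\B_j(T_j))\N_j(T_j)$. By \eqref{e:proj},
\[
f_j(T)-f_j(T_j)=\log\det(\I+\bs Y^\top\bs Y).
\]
The columns of $\Q_i(U_i)$ lie in $\cR[T]$, which is orthogonal to the columns of $\B_j(T)$. Hence $\M_{ij}=-\Q_i(U_i)^\top\bs Y$, and so $\M_{ij}^\top\M_{ij}\preceq\bs Y^\top\bs Y$. Now \eqref{e:offdiag} follows from $\|\M_{ij}\|\le1$ and the inequality $\log(1+t)\ge t/2$ on $[0,1]$.
\end{proof}

Call a set $J$ of indices \emph{separated} if $j\notin U_i$ for all $i,j\in J$. Join $i$ to the members of $U_i$. On any set $J_0$, this graph has at most $15|J_0|$ edges. By Tur\'an's theorem, $J_0$ has a separated subset of size at least $|J_0|/31$.

\emph{Lower bounds.} Let $T_j$ be the union of $U_j$ and a set attaining $F_j(K-31)$. Let $J$ be separated with $|J|\ge L/31$. For distinct $i,j\in J$, Lemma~\ref{l:pairs} gives
\[
\|\M_{ij}\|_F^2\le2\big(F_j(K)-F_j(K-31)\big)\le Cs/K^2 .
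\]
The matrix $\M=(\M_{ij})_{i,j\in J}$ factors through $\R^m$, so its rank is at most $m$. With $s=d$, Lemma~\ref{l:trace} yields $m\ge cd\min\{L,K^2\}$.

Now let $s=1$ and $L\ge K^2$. Divide each column of $\M$ by its diagonal entry. The other entries then have modulus at most $\epsilon=C_1/K$, for an absolute constant $C_1\ge6$. For large $K$ we have $|J|^{-1/2}\le\epsilon<1/4$, and Lemma~\ref{l:alon} yields $m\ge cK^2\log L/\log K$. These two estimates and Lemma~\ref{l:erc} prove the lower bounds.

\emph{Upper bounds.} The identity matrix gives $m^*\le Ld$. A normalized matrix with $\mu_{ij}\le1/(2K)$ for all $i\ne j$ is $K$-exact \cite{Tropp,EKB}. If the blocks span independent uniformly random subspaces, a union bound over $1/4$-nets of their unit spheres gives $\mathbb P(\mu_{ij}>1/(2K))\le2\cdot9^{2d}\exp(-m/(32K^2))$. So $CK^2(d+\log L)$ rows suffice.

For a prime $p$ and $0<r<p$, DeVore \cite{DeVore} constructed $p^{r+1}$ unit vectors in $\R^{p^2}$ with coherence at most $r/p$. Take $r=\lceil\log L/\log K\rceil$ and $2Kr\le p\le4Kr$, and form the Kronecker product with $\I_d$. This gives the other bound. \qed

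\subsection{Proof of Theorem~\ref{t:lower}}\label{ss:lower}

We first make most of the $\mu_{ij}$ small by projecting out a few blocks. For $d=1$, the fact that the exact recovery condition survives projection and renormalization is due to Soussen, Gribonval, Idier and Herzet \cite{SGIH}.

\begin{lemma}\label{l:project}
Let $\A$ be normalized and satisfy $\ERC_K$, and let $q<K$. Given a set $O$ of $q$ indices, let $\tilde\A[i]$ be an orthonormal basis of $\PP^\perp[O]\cR[i]$ for each $i\notin O$. Then $\tilde\A$ satisfies $\ERC_{K-q}$. For some choice of $O$, the mean of $\|\tilde\A[i]^\top\tilde\A[j]\|$ over $i\ne j$ is at most $\sqrt{\pi d}/(q+1)$.
\end{lemma}

\begin{proof}
The rank condition is inherited from $\A$. Let $|T|\le K-q$, and let $\bb=\sum_{i\in T+j}\tilde\bv_i\ne\0$ be orthogonal to the columns of $\tilde\A[T]$, with $\tilde\bv_i$ in the range of $\tilde\A[i]$. Then $\bb$ lies in $\cR[(O\cup T)+j]$ and is orthogonal to $\cR[O\cup T]$. Write $\bb=\sum_i\bv_i$ with $\bv_i\in\cR[i]$, so that $\tilde\bv_i=\PP^\perp[O]\bv_i$ for $i\in T+j$. Since $g(\bv,\bv')=\frac12\inf_{t>0}\|t\bv+\bv'/t\|^2$, an orthogonal projection does not increase $g$. By \eqref{e:identity} for $\A$,
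\[
\sum_{i\in T}g(\tilde\bv_i,\tilde\bv_j)\le\sum_{i\in O\cup T}g(\bv_i,\bv_j)\le\|\bb\|^2 .
\]
The identity \eqref{e:identity} uses only orthogonality, so it also holds for the $\tilde\bv_i$. As $\tilde\bv_j\ne\0$, we conclude that $\sum_{i\in T}\|\tilde\bv_i\|\le\|\tilde\bv_j\|$.

For the last claim, use \eqref{e:avg} with $s=d$ and $T=O+i$. The ranges of $\tilde\A[i]$ and $\tilde\A[j]$ span a space of dimension $2d$. The matrix $\D_i$ represents the projection from the orthogonal complement of the first range in this space to that of the second. The two complements have the same principal angles as the two ranges, so $\|\D_i\|=\|\tilde\A[i]^\top\tilde\A[j]\|$. Now choose $j$, then $T\not\ni j$ of size $q+1$, then $i\in T$, all uniformly at random, and put $O=T-i$. By \eqref{e:avg}, $\mathbb E\|\D_i\|\le\sqrt{\pi d}/(q+1)$. Given $O$, the pair $(i,j)$ is uniform among the distinct pairs outside $O$, and the claim follows.
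\end{proof}

We may assume $K>64$. Apply Lemma~\ref{l:project} with $q=\lfloor\sqrt K\rfloor$, and put $K'=K-q$. From now on we work with $\tilde\A$ and drop the tilde. There are $L-q$ blocks, they lie in a space of dimension $m-qd$, and the mean of $\mu_{ij}$ is at most $\sqrt{\pi d/K}$.

(a) Apply Theorem~\ref{t:dual}(b) to each $j$, with $I$ the set of all other indices. The resulting inner products form a matrix of rank at most $m-q$ with unit diagonal. Since $(1+\mu_{ij})^2\le1+3\mu_{ij}$, the mean square of its other entries is at most $\epsilon^2=(1+3\sqrt{\pi/K})/K'^2$. By Lemma~\ref{l:trace},
\[
m\ge q+\frac{n-q}{1+(n-q)\epsilon^2}\ge\frac n{1+n\epsilon^2}\ge\frac1{K^2\epsilon^2}\cdot\frac{nK^2}{n+K^2},
\]
where the last step uses $K\epsilon\ge1$. Finally, $1/(K^2\epsilon^2)\ge1-(2+3\sqrt\pi)/\sqrt K\ge1-8/\sqrt K$.

(b) Delete each index $j$ for which the mean of $\mu_{ij}$ over $i\ne j$ exceeds $K^{-1/4}$. By Markov's inequality, $(1-o(1))L$ indices remain. Each of them has $\mu_{ij}>1/2$ for only $o(L)$ indices $i$, uniformly. Put $\eta=10^{-5}/d$. In the remaining system, let $J_0$ be the set of all $j$ such that $\mu_{ij}>1-\eta$ for some $i\ne j$.

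\emph{Case 1: $|J_0|<L/3$.} The set $J$ of the other remaining indices has at least $L/3$ elements for large $K$. For $j\in J$, apply Theorem~\ref{t:dual}(a) to each standard basis vector of $\R^d$. This gives $\bs Y_j\in\R^{m\times d}$ with
\[
\A[j]^\top\bs Y_j=\I_d,\qquad \|\A[i]^\top\bs Y_j\|_F^2\le\frac d{(1-\mu_{ij})^2K'^2}\le\frac{d\,(1+2\eta^{-2}\mu_{ij})}{K'^2}\quad(i\ne j).
\]
The mean of $\mu_{ij}$ over distinct $i,j\in J$ is $o(1)$. Lemma~\ref{l:trace}, applied to $(\A[i]^\top\bs Y_j)_{i,j\in J}$, gives $m\ge(1-o(1))dK^2$.

\emph{Case 2: $|J_0|\ge L/3$.} We use Lemma~\ref{l:pairs} with $s=1$ and with $K'$ in place of $K$. The maximum of $\|\bb_j(\{i\},\bu)\|^2$ over unit vectors $\bu$ is $1/(1-\mu_{ij}^2)$. So for $j\in J_0$ we can choose $\bs E_j$ with $\exp F_j(1)\ge1/(2\eta)$. Then $\|\B_j(T)\|^2\ge1/(2\eta)$ for all $T\supseteq U_j$. For such $T$, \eqref{e:main} gives
\begin{equation}\label{e:gain}
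\sum_{i\in T}\|\D_i\|\le\sqrt2,\qquad \sum_{i\in T:\ \mu_{ij}\le1/2}\|\D_i\|\le2\sqrt{2\eta}.
\end{equation}
Put $\lambda_{ij}=144/K^2$ if $\mu_{ij}>1/2$, and $\lambda_{ij}=144\eta/K^2$ otherwise. Let $T_j$ maximize $f_j(T)-\sum_{i\in T}\lambda_{ij}$ over the sets $T\supseteq U_j$ with $j\notin T$ and $|T|\le K'$. For $i\in T_j\setminus U_j$, maximality and \eqref{e:D} give $\|\D_i\|^2\ge1-\exp(-\lambda_{ij})\ge\lambda_{ij}/2$. By \eqref{e:gain}, for large $K$,
\[
|T_j|\le15+K/6+K/3\le K'-16 .
\]
Let $J\subseteq J_0$ be separated, with $|J|\ge L/93$. For distinct $i,j\in J$, maximality and \eqref{e:offdiag} give $M_{ij}^2\le2\sum_{l\in U_i+i}\lambda_{lj}$. For each $i$, all but $o(L)$ indices $j$ have $\mu_{lj}\le1/2$ for each of the $16$ indices $l\in U_i+i$. Hence the mean of $M_{ij}^2$ is at most $(4608\eta+o(1))/K^2$. By Lemma~\ref{l:trace} with $\gamma=1/3$,
\[
m\ge\frac{K^2}{9\cdot4608\,\eta+o(1)}\ge dK^2
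\]
for large $K$. \qed

\subsection{Proof of Theorem~\ref{t:upper}}\label{ss:upper}

We place orthogonal sign vectors on the lines of a finite plane, in the manner of \cite{DeVore,FMT}. This gives coherence slightly below $1/K$. Additional random signs then keep the smallest singular value of every $K$ columns close to $1$.

Fix $0<\eta<1/10$, and let $K$ be large. Let $t$ be the power of two with $\sqrt K/\log K\le t<2\sqrt K/\log K$. Let $h$ be the least multiple of $t$ greater than $K/(1-5\eta)$, and let $p$ be the least prime with $p\ge h$. By the prime number theorem, $hp=(1+o(1))K^2/(1-5\eta)^2$. Stacking Hadamard matrices gives $\bs W\in\{\pm1\}^{h\times t}$ with orthogonal columns.

The rows of $\A$ are indexed by the points $P=(\xi,\zeta)$ of $\{0,\dots,h-1\}\times\mathbb F_p$. A \emph{line} $\ell$ is the graph in this set of one of the $p^2$ affine functions over $\mathbb F_p$. Distinct lines share at most one point. Choose independent uniform signs $\varepsilon_{\ell,P}$. For $1\le\nu\le t$, the column $(\ell,\nu)$ has the entry $\varepsilon_{\ell,P}W_{\xi,\nu}/\sqrt h$ at $P=(\xi,\zeta)\in\ell$, and is zero elsewhere. There are $p^2t\ge L$ unit columns, and all entries of $\bs G=\A^\top\A-\I$ have modulus at most $1/h$.

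We claim that for some choice of signs,
\begin{equation}\label{e:lowerrip}
\|\A\x\|^2\ge1-5\eta\qquad\text{for all $K$-sparse unit vectors }\x .
\end{equation}
Given $\x$, set to zero its entries of modulus greater than $1/(\eta\sqrt K)$, and round the others toward zero to multiples of $\eta/\sqrt K$. Call the result $\z$. Each of the two steps changes the vector by at most $\eta\sqrt K$ in $\ell_1$ norm. Therefore
\[
|\x^\top\bs G\x-\z^\top\bs G\z|\le h^{-1}\|\x-\z\|_1(\|\x\|_1+\|\z\|_1)\le4\eta .
\]
There are $\exp(O(K\log K))$ possible vectors $\z$.

Fix one of them. Let $\z_\ell\in\R^t$ be its part indexed by $\ell$, so that $\|\z_\ell\|^2\le t/(\eta^2K)$. For $P=(\xi,\zeta)\in\ell$, put $y_{\ell,P}=(\bs W\z_\ell)_\xi/\sqrt h$. Then $y_{\ell,P}^2\le t\|\z_\ell\|^2/h$ and $\sum_{P\in\ell}y_{\ell,P}^2=\|\z_\ell\|^2$. The entries $Y_P=\sum_{\ell\ni P}\varepsilon_{\ell,P}y_{\ell,P}$ of $\A\z$ are independent, $\sum_P\mathbb EY_P^2=\|\z\|^2\le1$, and
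\[
\sum_P\mathbb EY_P^4\le3\sum_P\Big(\sum_{\ell\ni P}y_{\ell,P}^2\Big)^2\le\frac{3t}h\sum_\ell\|\z_\ell\|^4+\frac{3t^2}{h^2}\sum_{\ell\ne\ell'}\|\z_\ell\|^2\|\z_{\ell'}\|^2\le\frac{6t^2}{\eta^2K^2}.
\]
A sum of independent nonnegative variables $X_P$ falls below its mean by $\eta$ or more with probability at most $\exp(-\eta^2/(2\sum_P\mathbb EX_P^2))$ \cite{Maurer}. With $X_P=Y_P^2$, we obtain
\[
\mathbb P(\z^\top\bs G\z\le-\eta)\le\exp(-\eta^4K\log^2K/48).
\]
A union bound over $\z$ proves \eqref{e:lowerrip}.

For $|T|\le K$ and $j\notin T$, the vector $\w=\A[T]^\dagger\ba_j$ now satisfies
\[
\|\w\|_1\le\sqrt K\,\frac{\|\A[T]^\top\ba_j\|}{1-5\eta}\le\frac K{h(1-5\eta)}<1 .
\]
Keep $L$ columns, and let $\A'=\A\otimes\I_d$, which is normalized and has $dhp$ rows. For nonzero $\rr$ in the range of $\A'[T]$, we have $\A'[j]^\top\rr=\sum_{i\in T}w_i\A'[i]^\top\rr$. The norm of this vector is less than $\max_{i\in T}\|\A'[i]^\top\rr\|$. By induction, BOMP selects a new block of the support at every iteration, so $\A'$ is $K$-exact. Taking $\eta$ small completes the proof. \qed

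\subsection{Proof of Theorem~\ref{t:converse}}\label{ss:converse}

Order the columns so that $\|\ba_1\|\le\dots\le\|\ba_n\|$. Theorem~\ref{t:dual}(b) with $I=\{1,\dots,j-1\}$ gives $\bb_j=\bb_j(T_j,1)$, where $T_j\subseteq I$ and $|T_j|<K$, such that
\[
|\ip{\ba_l}{\bb_j}|\le2/K\qquad\text{for } l<j .
\]
We also have $|\ip{\ba_l}{\bb_j}|\le1$ for every $l$. Indeed, $\ip{\ba_l}{\bb_j}$ is the coefficient of $\ba_j$ in $\PP[T_j+j]\ba_l$, and \eqref{e:erc} applies when $l\notin T_j+j$.

By \eqref{e:erc} and \eqref{e:energy}, $\bb_j$ is a combination of $\ba_1,\dots,\ba_j$ whose coefficients have $\ell_1$ norm at most $2\|\bb_j\|^2$. For $i<j$, expanding either $\bb_i$ or $\bb_j$ in this way gives
\begin{equation}\label{e:cos}
\frac{|\ip{\bb_i}{\bb_j}|}{\|\bb_i\|\|\bb_j\|}\le\min\Big\{\frac4K\,\frac{\|\bb_i\|}{\|\bb_j\|},\ 2\,\frac{\|\bb_j\|}{\|\bb_i\|}\Big\}.
\end{equation}
Let $t=\lfloor\log_2K\rfloor$. Group the indices according to the residue of $\lfloor\log_2\|\bb_j\|\rfloor$ modulo $t$, and take a group with at least $n/t$ members. For $i<j$ in this group, $\|\bb_i\|/\|\bb_j\|$ is either less than $2$ or greater than $2^{t-1}\ge K/4$. In both cases \eqref{e:cos} is at most $8/K$. Hence $N(m,8/K)\ge n/t$. \qed

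\subsection{Proof of Theorem~\ref{t:extra}}\label{ss:extra}

Put $q=\lceil12\sqrt m\rceil$ and $e=\lfloor K/(13\sqrt m)\rfloor$. Then $eq\le K$ and $K+e+q+1\le m$. Suppose that OMP recovers every $K$-sparse signal in fewer than $K+e$ iterations. For $t=0,\dots,e$, we construct a $tq$-sparse signal $\x_t$ on which OMP meets no ties and stops with a set $S_t$ containing at least $t$ indices outside the support. Start with $\x_0=\0$ and $S_0=\emptyset$.

Let $t<e$. Form the matrix $\A'$ with columns $\ba_i'=\PP^\perp[S_t]\ba_i$, $i\notin S_t$. Since $|S_t|<K+e$, any $q+1$ of its columns are independent, and there are at least $2m\log_2m$ columns. If $\A'$ satisfied $\ERC_q$, Theorem~\ref{t:converse} would give $2m$ unit vectors in $\R^m$ with coherence at most $8/q<1/\sqrt{2m}$. Their Gram matrix would contradict Lemma~\ref{l:trace}. So $\w=\A'[T]^\dagger\ba_j'$ has $\|\w\|_1>1$ for some $T$ with $|T|\le q$ and some $j\notin T$.

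Choose $\z$ supported on $T$ with $\A'[T]^\top\A'\z=\operatorname{sign}(\w)$. Then
\begin{equation}\label{e:wrong}
|\ip{\ba_j'}{\A'\z}|>\max_{i\in T}|\ip{\ba_i'}{\A'\z}| .
\end{equation}
This is an open condition. By genericity, we can perturb $\z$ so that its support is exactly $T$ and $\ip{\ba_i\pm\ba_{i'}}{\PP^\perp[S]\A\z}\ne0$ whenever $T\not\subseteq S$, $|S|\le m-2$, and $i,i'\notin S$ are distinct. Indeed, only finitely many hyperplanes have to be avoided.

Put $\x_{t+1}=\x_t+\eta\z$. For small $\eta>0$, OMP first selects $S_t$, because the run on $\x_t$ had no ties. From then on its residual is $\eta\PP^\perp[S]\A\z$, where $S$ is the current set, so no ties occur. By \eqref{e:wrong}, the next index lies outside the support. The earlier wrong indices remain wrong, since $T\cap S_t=\emptyset$. This completes the induction.

Finally, add sufficiently small entries to $\x_e$ outside $S_e$ to obtain exactly $K$ nonzero entries. OMP still selects $S_e$ first, and so it needs at least $K+e$ iterations. This is a contradiction. \qed

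\section{Conclusions and Future Work}\label{s:con}

Recovery of all block $K$-sparse signals in $K$ iterations of BOMP requires a number of measurements of order at least $d\min\{L,K^2\}$, whichever normalized matrix is used. The quadratic cost of the conditions in \cite{Tropp,EKB,Mo,WZLLT} is thus a property of the algorithm. In a polynomial range of $L$, the optimum is asymptotic to $dK^2$. The following questions are not settled here.

\begin{enumerate}
\item Does $m^*=(1+o(1))dK^2$ persist beyond $L=K^{5/2}/\log K$? Is Theorem~\ref{t:lower}(a) asymptotically attained when $n$ is a constant multiple of $K^2$?
\item For $d>1$ we assumed that each block is orthonormal. Does Theorem~\ref{t:order} hold without this normalization?
\item We do not know whether the dependence on the number of extra iterations in Theorem~\ref{t:extra} is optimal, or whether genericity can be dropped.
\end{enumerate}

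\end{document}
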